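\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newcommand{\YB}{{\rm Y}_{d,n}^{\mathtt B}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\U}{\mathsf{u}}
\newcommand{\V}{\mathsf{v}}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Markov trace on the framization of type $\mathtt B$]
{A short construction of the Markov trace on the framization of the Hecke
algebra of type $\mathtt B$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Flores, Juyumaya and Lambropoulou that
the framization of the Hecke algebra of type $\mathtt B$ carries a Markov trace
with arbitrary parameters. The trace is obtained by multiplying by an explicit
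central element and taking the coefficient of the identity. The same formula
yields the factorization property needed for invariants of links in the solid
torus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Jones \cite{jo} obtained the Homflypt polynomial from Ocneanu's Markov trace on
the Hecke algebras of type $\mathtt A$. Traces of this kind were later found for
the Hecke algebras of type $\mathtt B$ \cite{la, gela}, for the Yokonuma--Hecke
algebras \cite{ju}, and for the affine and cyclotomic versions of the latter
\cite{chpo}. In \cite{fjl}, M. Flores, J. Juyumaya and S. Lambropoulou defined
an algebra $\YB$ in which the framings enter every quadratic relation, including
that of the loop generator. Their main theorem \cite[Theorem 3]{fjl} says that
these algebras carry a Markov trace, and it leads to invariants of framed and
classical links in the solid torus.

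\smallbreak

The proof in \cite{fjl} builds a tensorial representation and two linear bases,
and defines relative traces on one of the bases. With that definition the Markov
rules come easily, and the difficulty is the identity $\Tr(XY)=\Tr(YX)$. It is
reached through six lemmas of multiplication formulas and five lemmas on relative
traces, with a long analysis of cases.

\smallbreak

Our aim is to replace that argument by a closed formula. Let $\tau$ be the
coefficient of $1$ in the standard basis, let $t_k$ be the framing generators and
let $J_k$ be the Jucys--Murphy elements. We show that the trace with parameters
$z,x_m,y_m$ is
$$
\Tr_n(X)=\tau(Z_nX),\qquad
Z_n=\prod_{k=1}^n\Big(x(t_k)+y(t_k)J_k+\frac{dz}{\U-\U^{-1}}\,N_k\Big).
$$
Here $x$ and $y$ are generating polynomials of the $x_m$ and of the $y_m$, and
$N_k$ is the result of substituting $(t_k,J_k)$ in the quadratic relation of the
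loop generator. The element $Z_n$ is central, so the trace identity is automatic.
The Markov rules hold because $1,J_k,N_k$ are dual to the three elements
$1,b_k,g_{k-1}$ that occur in these rules (Proposition \ref{table}).

\smallbreak

The closest earlier work is that of K. Tolmachov and H. Zhylinskyi \cite{tozh}.
Extending a construction known in type $\mathtt A$, they represent the Markov
trace of the Hecke algebra of type $\mathtt B$ by a product of quadratic
polynomials in the $J_k$. We take this idea from them, and for $d=1$ our formula
is theirs up to conventions. What we add is the formula in the presence of
framings, together with a more elementary verification. The argument of
\cite{tozh} uses the Kazhdan--Lusztig involution, the orthogonality of two bases
and a duality property of the full twist, whereas ours rests on the rule for
multiplying a basis element by a generator. The two preparatory steps, the basis
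and the centrality, are classical arguments, which we credit where they occur and
write out in full. Apart from standard facts on Coxeter groups, stated in
Section 1, no result of the papers cited here is assumed.

\smallbreak

We proceed in the following order. Section 1 fixes the notation and recalls the
algebra. Section 2 gives its standard basis and the trace $\tau$. Section 3
contains the proof of the main theorem (Theorem \ref{trace}). In Section 4, as an
application, we recover the factorization property \cite[Theorem 4]{fjl}.

\section{Notation and background}

The following conventions are in force throughout.
\begin{enumerate}
\item[--] $\LL$ is any field containing the field of rational functions
$\mathbb{C}(\U,\V)$, and all algebras are unital $\LL$--algebras. In \cite{fjl}
one has $\LL=\mathbb{C}(\U,\V,z)$.
\item[--] We put $\alpha:=\U-\U^{-1}$ and $\beta:=\V-\V^{-1}$.
\item[--] $d$ is a positive integer, and $z$, $x_m$, $y_m$
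($m\in\mathbb{Z}/d\mathbb{Z}$) are arbitrary elements of $\LL$ with $x_0=1$.
\end{enumerate}

\subsection{\it The Coxeter group of type $\mathtt B$}

Let $W_n$ be the group of permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with
$w(-j)=-w(j)$. Its Coxeter generators are $s_0=(1,-1)$ and
$s_i=(i,i+1)(-i,-i-1)$ for $1\leq i<n$. The length function $\ell$ is compatible
with the inclusion $W_n\subset W_{n+1}$. The symbol $[w'<w]$ stands for $1$ if
$\ell(w')<\ell(w)$ and for $0$ otherwise. We use three standard facts.
\begin{enumerate}
\item[(W1)] Any two reduced expressions of an element are related by braid
relations \cite[\S1.2]{gepf}.
\item[(W2)] If $\ell(s_iw)=\ell(ws_j)$ and $\ell(s_iws_j)=\ell(w)$, then
$s_iw=ws_j$ \cite[\S7.2]{hu}.
\item[(W3)] Consider the word $r_{n+1}:=s_n\cdots s_1s_0s_1\cdots s_n$, which
represents the sign change of $n+1$. If $w\in W_n$ and $q$ is the product of the
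first $k$ letters of this word, $0\leq k\leq 2n+1$, then $\ell(wq)=\ell(w)+k$.
Every element of $W_{n+1}$ has the form $wq$. See \cite[\S2.2]{gepf} or
\cite{gela}.
\end{enumerate}

\subsection{\it The framization}

Let $R_n$ be the commutative algebra $\LL[t_1,\ldots,t_n]/(t_j^d-1)$. The group
$W_n$ acts on it by $w(t_j)=t_{|w(j)|}$. Consider the idempotents
$$
f_j:=\frac1d\sum_{m=0}^{d-1}t_j^m,\qquad
e_i:=\frac1d\sum_{m=0}^{d-1}t_i^{-m}t_{i+1}^{m},
$$
and put $a_0:=\beta f_1$ and $a_i:=\alpha e_i$ for $i\geq1$.

We write $g_0$ for the loop generator, which is called $b_1$ in \cite{fjl}. The
algebra $\Y_n:=\YB$ is then generated by $R_n$ and $g_0,\ldots,g_{n-1}$, subject
to the braid relations
$$
g_0g_1g_0g_1=g_1g_0g_1g_0,\qquad
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}\quad(i\geq1),
$$
$$
g_ig_j=g_jg_i\quad(|i-j|>1),
$$
and to
\begin{equation}\label{rel}
g_i\,p=s_i(p)\,g_i,\qquad g_i^2=1+a_ig_i\qquad(p\in R_n,\ 0\leq i<n).
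\end{equation}
In particular $\Y_0=\LL$. Since $s_i(a_i)=a_i$, the element $a_i$ commutes with
$g_i$, and $g_i^{-1}=g_i-a_i$. For $1\leq k\leq n$ we set
$$
b_k:=g_{k-1}\cdots g_1\,g_0\,g_1^{-1}\cdots g_{k-1}^{-1},\qquad
J_k:=g_{k-1}\cdots g_1\,g_0\,g_1\cdots g_{k-1}.
$$

\section{A linear basis for $\YB$}

Here we obtain the standard basis of $\Y_n$ and deduce that the coefficient of
$1$ is a trace. By (W1), the product $g_w$ of the generators along a reduced
expression of $w\in W_n$ is well defined. From (\ref{rel}) we get
\begin{equation}\label{rule}
g_w\,p=w(p)\,g_w,\qquad g_wg_i=g_{ws_i}+[ws_i<w]\,w(a_i)\,g_w,
\end{equation}
and likewise $g_ig_w=g_{s_iw}+[s_iw<w]\,a_ig_w$.

The next statement is \cite[Theorem 2]{fjl}. We prove it by the classical device
of commuting left and right operators \cite[Ch.~IV, \S2, Ex.~23]{bo},
\cite[Ch.~7]{hu}; cf.\ \cite{vi, ma} for other algebras of Yokonuma type.

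\begin{proposition}\label{basis}
The elements $t_1^{m_1}\cdots t_n^{m_n}g_w$, with $0\leq m_j<d$ and $w\in W_n$,
form a basis of $\Y_n$.
\end{proposition}

\begin{proof}
They span by (\ref{rule}). For their independence, we let $\Y_n$ act on the
crossed product $M=\bigoplus_w R_nw$, in which $wp=w(p)w$. For $p\in R_n$ and
$\xi\in R_nw$ put $\lambda_p\xi=p\xi$, $\rho_p\xi=\xi p$ and
$$
\lambda_i\xi=s_i\xi+[s_iw<w]\,a_i\xi,\qquad
\rho_j\xi=\xi s_j+[ws_j<w]\,\xi a_j .
$$
We claim that each $\lambda$ commutes with each $\rho$. This is clear if one of
them is indexed by an element of $R_n$. For the others, expanding gives
$$
(\lambda_i\rho_j-\rho_j\lambda_i)\xi=\kappa\,(a_i\xi s_j-s_i\xi a_j),
$$
where $2\kappa=\ell(s_iw)+\ell(ws_j)-\ell(w)-\ell(s_iws_j)$. If the lengths in
one of the pairs $(s_iw,ws_j)$, $(w,s_iws_j)$ are different, then both lengths in
the other pair equal their mean, so $\kappa=0$. Otherwise $ws_jw^{-1}=s_i$ by
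(W2). Then either $i=j=0$ and $|w(1)|=1$, or $i,j\geq1$ and
$\{|w(j)|,|w(j+1)|\}=\{i,i+1\}$. In both cases $w(a_j)=a_i$. Moreover $s_i$ fixes
$R_na_i$ pointwise, because $s_0$ acts trivially and $e_it_i=e_it_{i+1}$. Hence,
for $\xi=pw$,
$$
s_i\xi a_j=s_i\,pa_i\,w=pa_i\,s_iw=a_i\xi s_j,
$$
which proves the claim.

The $\rho$'s generate $M$ from the vector $1$. So, by the claim, a relation among
the $\lambda$'s holds as soon as it holds on $1$. A product of $\lambda_i$'s along
a reduced expression of $w$ sends $1$ to $w$, which gives the braid relations.
Also $\lambda_i\lambda_p1=s_i(p)s_i$ and $\lambda_i^21=1+a_is_i$, which gives
(\ref{rel}). Thus $p\mapsto\lambda_p$, $g_i\mapsto\lambda_i$ is an action of
$\Y_n$ with $pg_w\cdot1=pw$, and the independence follows.
\end{proof}

In particular $\Y_n\subset\Y_{n+1}$. Let $\tau(X)\in\LL$ be the coefficient of
$1$ when $X$ is written in this basis. It does not depend on $n$, and
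\begin{equation}\label{taut}
\tau(Xt_{n+1}^m)=0\qquad\text{for }X\in\Y_n\text{ and }m\not\equiv0\pmod d.
\end{equation}

\begin{corollary}\label{tau}
For all $X,Y\in\Y_n$ we have $\tau(XY)=\tau(YX)$.
\end{corollary}

\begin{proof}
It suffices to take $X=pg_w$ and $Y$ a generator. If $Y\in R_n$, both sides vanish
unless $w=1$, and then $XY=YX$. If $Y=g_i$, both sides vanish unless $w=s_i$. In
that case they are $\tau(p)$ and $\tau(s_i(p))$, which are equal.
\end{proof}

\section{A Markov trace on $\YB$}

By Corollary \ref{tau}, every central element $Z$ gives a trace
$X\mapsto\tau(ZX)$. In this section we produce a family of central elements, and
then select the one for which the Markov rules hold.

\subsection{}

By (W3) we have $J_k=g_{r_k}$. The sign change $r_k$ fixes every $t_j$, so $J_k$
commutes with every $t_j$. Further, $r_k$ commutes with each $w\in W_{k-1}$ and
their lengths add, so $g_wJ_k=g_{wr_k}=J_kg_w$. Therefore
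\begin{equation}\label{comm}
t_k\text{ and }J_k\text{ commute with }\Y_{k-1},
\end{equation}
and all the $t_j$ and $J_k$ commute with one another. For $i\geq1$, the equality
$J_{i+1}=g_iJ_ig_i$ gives
\begin{equation}\label{gJ}
g_iJ_i=J_{i+1}g_i-a_iJ_{i+1},\qquad g_iJ_{i+1}=J_ig_i+a_iJ_{i+1}.
\end{equation}
These relations, and the centrality of symmetric expressions proved next, are
familiar from the affine Yokonuma--Hecke algebra, cf.\ \cite{chpo, cuwa}.

\begin{lemma}\label{central}
For every polynomial $P$ in two variables over $\LL$, the product
$\prod_{k=1}^nP(t_k,J_k)$ is central in $\Y_n$.
\end{lemma}

\begin{proof}
The product commutes with $R_n$ and with $g_0=J_1$. Let $i\geq1$. Then $g_i$
commutes with the $k$th factor for $k<i$ by the defining relations, and for
$k>i+1$ by (\ref{comm}). It remains to see that $g_i$ commutes with
$Q:=P(t_i,J_i)P(t_{i+1},J_{i+1})$. The idempotent $e_i$ commutes with $g_i$ and
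with all the $t_j$ and $J_k$, and we treat $(1-e_i)Q$ and $e_iQ$ in turn.

Since $(1-e_i)a_i=0$, relations (\ref{rel}) and (\ref{gJ}) show that moving
$(1-e_i)g_i$ across $Q$ exchanges $(t_i,J_i)$ with $(t_{i+1},J_{i+1})$. This
leaves $Q$ unchanged, so $g_i$ commutes with $(1-e_i)Q$.

On the other hand, $e_iQ=e_iP(t_i,J_i)P(t_i,J_{i+1})$ is symmetric in $J_i$ and
$J_{i+1}$. So it is a polynomial in $e_i$, $e_it_i$, $J_i+J_{i+1}$ and
$J_iJ_{i+1}$. The first three commute with $g_i$ by (\ref{rel}) and (\ref{gJ}).
So does the last, as $g_iJ_iJ_{i+1}=g_iJ_ig_iJ_ig_i=J_{i+1}J_ig_i$.
\end{proof}

\subsection{}

Fix $n\geq0$. Inside $\Y_{n+1}$, let $A$ be the subalgebra generated by $\Y_n$ and
$t_{n+1}$, and let $H$ be the subalgebra generated by $R_{n+1}$ and
$g_1,\ldots,g_n$. The elements $c:=g_n\cdots g_1$, $\bar c:=g_1\cdots g_n$ and
$c^{-1}$ lie in $H$. We abbreviate
$$
J:=J_{n+1}=cg_0\bar c,\qquad b:=b_{n+1}=cg_0c^{-1},\qquad f:=f_{n+1}.
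$$
Recall that $J$ commutes with $A$.

\begin{lemma}\label{values}
For $X\in A$ and $h\in H$ we have:
\begin{enumerate}
\item[(i)] $\tau(Xcg_0h)=0$; in particular $\tau(XJh)=0$ and $\tau(Xb)=0$;
\item[(ii)] $\tau(Xc\bar c)=\tau(XJ^2)=\tau(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may suppose that $X=pg_w$, with $p\in R_{n+1}$ and $w\in W_n$.

(i) By (W3), $Xcg_0=pg_{w'}$ with $w'=ws_n\cdots s_1s_0$. By (\ref{rule}), the
product $pg_{w'}h$ involves only basis elements indexed by the coset
$w'\langle s_1,\ldots,s_n\rangle$. This coset does not contain the identity,
because $w'(1)=-(n+1)$ while $s_1,\ldots,s_n$ preserve signs.

(ii) Take $q=s_n\cdots s_1$ or $q=r_{n+1}$, so that $g_qg_{q^{-1}}$ is $c\bar c$
or $J^2$, respectively. By (W3), $Xg_q=pg_{wq}$ and $\ell(wq)=\ell(w)+\ell(q)$.
Now multiply on the right by the $\ell(q)$ letters of $g_{q^{-1}}$, one at a time,
using (\ref{rule}). Choosing the first term of (\ref{rule}) at every step gives
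$pg_w=X$. The first term lowers the length by at most one, and the second does not
lower it. So every other choice ends at a length greater than $\ell(w)$, and
contributes nothing to $\tau$.
\end{proof}

For $k\geq1$ we now define
$$
N_k:=J_k^2-\beta f_kJ_k-1 .
$$

\begin{proposition}\label{table}
For $X\in A$, the values of $\tau(XUV)$ are as follows, where the last column
requires $n\geq1$:
$$
\begin{array}{l|ccc}
 & V=1 & V=b_{n+1} & V=g_n\\ \hline
U=1       & \tau(X) & 0       & 0\\
U=J_{n+1} & 0       & \tau(X) & 0\\
U=N_{n+1} & 0       & 0       & \alpha\,\tau(Xe_n)
\end{array}
$$
\end{proposition}

\begin{proof}
We have $\tau(Xg_n)=0$, since $g_wg_n=g_{ws_n}$ and $ws_n\neq1$ for $w\in W_n$.
The other zeros in the first two rows are cases of Lemma \ref{values} (i). Next,
from $cf_1=fc$ and from (\ref{gJ}) we get
$$
bJ=cg_0^2\bar c=c\bar c+\beta fJ,\qquad g_nJ=J_ng_n+\alpha e_nJ .
$$
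As $J$ commutes with $X$ and $\tau$ is a trace, we may move one factor $J$ to the
right end of a product. Applying Lemma \ref{values} to each resulting term, we
find
\begin{align*}
\tau(XJb)&=\tau(X\,bJ)=\tau(Xc\bar c)+\beta\,\tau(Xf\,J)=\tau(X),\\
\tau(XJ^2b)&=\tau(XJ\,bJ)=\tau(XJc\bar c)+\beta\,\tau(Xf\,J^2)=\beta\,\tau(Xf),\\
\tau(XJ^2g_n)&=\tau(XJ\,g_nJ)=\tau(XJ_n\,Jg_n)+\alpha\,\tau(Xe_n\,J^2)
 =\alpha\,\tau(Xe_n).
\end{align*}
The first line completes the second row. Since $N_{n+1}=J^2-\beta fJ-1$, the
entries of the third row are
$$
\tau(X)-0-\tau(X),\qquad \beta\,\tau(Xf)-\beta\,\tau(Xf)-0,\qquad
\alpha\,\tau(Xe_n)-0-0,
$$
as stated.
\end{proof}

\subsection{}

The table is diagonal, so each Markov rule can be prescribed by its own summand.
Put $x(t):=\sum_{m=0}^{d-1}x_mt^{d-m}$ and $y(t):=\sum_{m=0}^{d-1}y_mt^{d-m}$, and
define
$$
P_k:=x(t_k)+y(t_k)J_k+\frac{dz}{\alpha}N_k,\qquad
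Z_n:=P_1\cdots P_n,\qquad Z_0:=1 .
$$
We arrive at \cite[Theorem 3]{fjl}, in explicit form.

\begin{theorem}\label{trace}
The linear maps $\Tr_n:\Y_n\to\LL$ given by $\Tr_n(X):=\tau(Z_nX)$ form a Markov
trace. Namely, for all $n\geq0$, all $X,Y\in\Y_n$ and all $m$:
\begin{enumerate}
\item[(i)] $\Tr_n(1)=1$;
\item[(ii)] $\Tr_{n+1}(Xg_n)=z\,\Tr_n(X)$, if $n\geq1$;
\item[(iii)] $\Tr_{n+1}(Xb_{n+1}t_{n+1}^m)=y_m\Tr_n(X)$;
\item[(iv)] $\Tr_{n+1}(Xt_{n+1}^m)=x_m\Tr_n(X)$;
\item[(v)] $\Tr_n(XY)=\Tr_n(YX)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $P_k=P(t_k,J_k)$ for a polynomial $P$ that does not depend on $k$. So $Z_n$
is central by Lemma \ref{central}, and (v) follows from Corollary \ref{tau}.

Write $t=t_{n+1}$. This element commutes with $b_{n+1}$, because $t=ct_1c^{-1}$
and $b_{n+1}=cg_0c^{-1}$. Since $P_{n+1}$ commutes with $A$, for every
$V\in\Y_{n+1}$ we have
$$
\Tr_{n+1}(Xt^mV)=\tau(Z_nXt^m\,P_{n+1}V).
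$$
Hence Proposition \ref{table}, followed by (\ref{taut}), gives
\begin{align*}
\Tr_{n+1}(Xt^m)&=\tau(Z_nXt^mx(t))=x_m\,\tau(Z_nX),\\
\Tr_{n+1}(Xt^mb_{n+1})&=\tau(Z_nXt^my(t))=y_m\,\tau(Z_nX),\\
\Tr_{n+1}(Xg_n)&=dz\,\tau(Z_nXe_n)=z\,\tau(Z_nX).
\end{align*}
These are (iv), (iii) and (ii). Finally, (i) follows from $\Tr_0(1)=1$ and from
(iv) with $m=0$.
\end{proof}

\begin{remark}\rm
The five rules determine the trace, so ours is the one constructed in \cite{fjl}.
To see this, let $I_n$ be the span of $\Y_ng_n\Y_n$ for $n\geq1$, and let $I_0=0$.
By (\ref{rel}), $I_n$ is an $A$--bimodule, and (W3) gives
$\Y_{n+1}=A+AJ_{n+1}+I_n$. The braid relations give $g_nI_{n-1}g_n\subseteq I_n$.
Starting from $b_1=J_1$, we obtain by induction
$$
b_{n+1}-J_{n+1}=g_n(b_n-J_n)g_n-g_nb_na_n\in I_n .
$$
Thus $\Y_{n+1}=A+Ab_{n+1}+I_n$, and on each summand the rules express $\Tr_{n+1}$
in terms of $\Tr_n$.
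\end{remark}

\section{The ${\rm E}$--condition and the ${\rm F}$--condition}

To be normalized into a link invariant as in \cite[Section 7]{fjl}, the trace has
to factorize on the elements $Xe_n$. We close by showing that this property can be
read from the first factor of $Z_n$. Set
$$
E^{(k)}:=\frac1d\sum_mx_{-m}x_{k+m},\qquad
F^{(k)}:=\frac1d\sum_mx_{-m}y_{k+m},
$$
with indices modulo $d$. The ${\rm E}$--condition asks that $E^{(k)}=x_kE^{(0)}$
for all $k$, and the ${\rm F}$--condition asks that $F^{(k)}=y_kE^{(0)}$ for all
$k$. The sufficiency below is \cite[Theorem 4]{fjl}.

\begin{theorem}\label{factor}
The equality $\Tr_{n+1}(Xe_n)=\Tr_n(X)\Tr_{n+1}(e_n)$ holds for all $n\geq1$ and
all $X\in\Y_n$ if and only if the parameters satisfy the ${\rm E}$--condition and
the ${\rm F}$--condition.
\end{theorem}

\begin{proof}
Rule (iv) gives $\Tr_{n+1}(Xe_n)=d^{-1}\Tr_n(Xx(t_n))$, and in particular
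$\Tr_{n+1}(e_n)=E^{(0)}$. For $n=1$ and $X=t_1^k$ or $X=b_1t_1^k$, the equality is
therefore $E^{(k)}=x_kE^{(0)}$ or $F^{(k)}=y_kE^{(0)}$. So the conditions are
necessary.

For the converse, put $D(t):=d^{-1}x(t)-E^{(0)}$. The difference of the two sides
is $\tau(XD(t_n)Z_n)$. Comparing coefficients of $t_1^{-k}$, we see that the two
conditions say $D(t_1)x(t_1)=0$ and $D(t_1)y(t_1)=0$. Now $N_1=0$ by (\ref{rel}),
so $D(t_1)P_1=0$ and hence $D(t_1)Z_n=0$. As $Z_n$ is central, conjugating by
$g_{n-1}\cdots g_1$ gives $D(t_n)Z_n=0$.
\end{proof}

\end{document}
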